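\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{introtheorem}{Main theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Vjoint}{V_{\mathrm{joint}}}
\newcommand{\Vprod}{V_{\mathrm{prod}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Sharp Constants for Persuasion by Parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In persuasion by parts, a receiver cares about a sum of independent coordinates, and each coordinate is reported by a source that sees nothing else. Jia, Wang, and Xu proved that the best probability of action $\Vprod(g)$ is at least $\Vjoint(g)^2/144$, where $\Vjoint(g)$ is the value of unrestricted persuasion and $g$ is the receiver's decision function. For cutoff rules their constant is $1/36$. They asked whether the right constant tends to $1$ as the joint value tends to $0$, and what can be guaranteed as the joint value tends to $1$.

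We answer both questions. As $\Vjoint(g)\to0$,
\[
  \Vprod(g)\;\ge\;\Bigl(\frac{\ee^{\gamma}}{2}-o(1)\Bigr)\Vjoint(g)^2,
\]
where $\gamma$ is Euler's constant, and $\ee^\gamma/2=0.8905\ldots$ is optimal. For a cutoff with joint value $1-\varepsilon$, the worst product value is $\frac12-\Theta\bigl(\varepsilon\sqrt{\ln(1/\varepsilon)}\bigr)$. Over the whole range, we improve $1/144$ to $1/17$ and $1/36$ to $1/8$.
\end{abstract}

\section{Introduction}

In Bayesian persuasion, as formulated by Emir Kamenica and Matthew Gentzkow~\cite{KG}, a designer gains by merging bad states with good ones. This requires someone who can see the state. When a board evaluates a project from the reports of separate teams, each team can merge only the outcomes that it observes itself.

Shuyuan Jia, Kangning Wang, and Renzhe Xu~\cite{JWX} named this restriction \emph{persuasion by parts}. They showed that, for a sum of independent coordinates, it squares the probability of action in the worst case, up to a constant factor. Their hardest example for small probabilities has two sources, and they left open whether more sources can be worse in that regime. We study the following question.
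\begin{quote}
\emph{What exactly can separate sources guarantee when persuasion is very hard, and when it is very easy?}
\end{quote}

\subsection{Model and baseline bounds}

Let $X_1,\ldots,X_n$ be independent real random variables with finite means, and put $X:=\sum_iX_i$. A \emph{joint experiment} sends a signal $S$ that may depend on all coordinates. In a \emph{product experiment}, $S=(S_1,\ldots,S_n)$, where source $i$ generates $S_i$ from $X_i$ and private randomness. The receiver forms $Y:=\E[X\mid S]$, which equals $\sum_i\E[X_i\mid S_i]$ in the product case. She acts with probability $g(Y)$, where the \emph{decision function} $g\colon\R\to[0,1]$ is nondecreasing. The suprema of $\E[g(Y)]$ over the two classes are $\Vjoint(g)$ and $\Vprod(g)$. For the \emph{cutoff rule} $g=\1_{[t,\infty)}$ we write $\Vjoint(t)$ and $\Vprod(t)$.

Events may depend on auxiliary randomness. We write $z_\pm:=\max\{\pm z,0\}$, and $X_{-i}$, $X_{<i}$, and so on denote partial sums. The \emph{top-$s$ pool} of a variable $Z$ consists of its largest values, with total mass $s$. Its mean is
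\[
  m_Z(s):=\frac1s\int_{1-s}^1F_Z^{-1}(u)\dd u .
\]
The function $s\mapsto s\,m_Z(s)$ is concave, and $\Vjoint(t)\ge q$ if and only if $m_X(q)\ge t$.

Let $\rho(q)$ be the infimum of $\Vprod(t)$ over all $n$, priors, and cutoffs with $\Vjoint(t)\ge q$. The bounds of~\cite{JWX} are
\[
  \frac{q^2}{36}\le\rho(q)\le\min\Bigl\{q^2,\,1-\frac1\ee\Bigr\}\quad(0<q<1),
  \qquad \Vprod(g)\ge\frac{\Vjoint(g)^2}{144}.
\]
That paper asks whether $\rho(q)\sim q^2$ as $q\to0$, and asks for $\lim_{q\uparrow1}\rho(q)$.

Write $A\preceq B$ if $\E\phi(A)\le\E\phi(B)$ for all nondecreasing convex $\phi$. This is equivalent to $m_A\le m_B$ on $(0,1]$, and it is preserved by independent sums~\cite{MS}.

\begin{lemma}[Basic operations]\label{lem:basic}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item \emph{Degrading.} Replacing each $X_i$ by some $X_i'\preceq X_i$ does not increase $\Vprod$.
\item \emph{Conditioning.} Conditioning each $X_i$ on a private event of probability $s_i>0$ multiplies $\Vprod$ by at most $1/\prod_is_i$.
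\item \emph{Splitting.} Let $f_1,f_2$ be nondecreasing with $f_1(x)+f_2(x)=x$. Replacing source $i$ by two independent sources distributed as $f_1(X_i)$ and $f_2(X_i)$ does not increase $\Vprod$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), any posterior mean $Y_i$ of $X_i'$ satisfies $Y_i\preceq X_i$. Strassen's theorem~\cite{Strassen} gives a coupling with $Y_i\le\E[X_i\mid Y_i]$, so source $i$ can send $Y_i$. For (b), each source announces whether its event occurred and, if so, runs the rule for the conditional law. For (c), the numbers $f_1(x)+f_2(x')$ and $f_1(x')+f_2(x)$ lie between $x$ and $x'$ and add up to $x+x'$. Hence $f_1(X_i)+f_2(X_i')\preceq X_i$ for an independent copy $X_i'$, and the argument for (a) applies.
\end{proof}

\subsection{Our results}

\begin{introtheorem}[Sharp constants for persuasion by parts]
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Theorem~\ref{thm:uniform}: for every prior, cutoff $t$, and decision function $g$,
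\[
  \Vprod(t)\ge\tfrac18\Vjoint(t)^2\qquad\text{and}\qquad\Vprod(g)\ge\tfrac1{17}\Vjoint(g)^2 .
\]
\item Theorems~\ref{thm:small} and~\ref{thm:dickman}: as $\Vjoint(g)\to0$, uniformly in $n$, the prior, and $g$,
\[
  \Vprod(g)\ge\Bigl(\frac{\ee^\gamma}2-o(1)\Bigr)\Vjoint(g)^2 .
\]
The constant is optimal even for cutoffs: $\displaystyle\lim_{q\to0}\rho(q)/q^2=\ee^\gamma/2$.
\item Theorems~\ref{thm:large} and~\ref{thm:gauss}: as $\varepsilon\to0$,
\[
  \rho(1-\varepsilon)=\tfrac12-\Theta\bigl(\varepsilon\sqrt{\ln(1/\varepsilon)}\bigr).
\]
\end{enumerate}
\end{introtheorem}

Part~(ii) is our main result. It answers the first question of~\cite{JWX} in the negative: many sources are worse than two, by a factor of exactly $\ee^\gamma/2$ in the limit. It also shows that general decision functions cost nothing extra in this regime. Part~(iii) answers the second question.

The two limits suggest that $\rho(q)\ge q^2/2$ for all $q$, but the error term in Part~(iii) refutes this. The best uniform constant for cutoffs therefore lies in $[1/8,1/2)$. We do not determine it.

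\subsection{Technical overview}

\paragraph{Balanced caps (Section~\ref{sec:uniform}).}
We follow the plan of~\cite{JWX}: cap the coordinates, use the surplus above the caps for pooling, and control the capped sum with a stopping time. We choose the caps by minimizing a potential. We also pool in a way that never lowers a capped value, so the gains from pooling and from revelation can be combined. A general $g$ is treated as one more source, which cannot pool.

\paragraph{Comparison with the Dickman law (Section~\ref{sec:small}).}
Suppose that the product value is $O(q^2)$. We show that on a product event of probability at least $q^{1+o(1)}$, the sum is nearly constant apart from rare, large upward jumps. These jumps can be spent to cover a deficit. This limits the probability of every product event in terms of its conditional deficit. Under such limits, the extremal distribution for the deficit is the Dickman law, whose density near zero is $\ee^{-\gamma}$.

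\paragraph{Forcing a central limit theorem (Section~\ref{sec:large}).}
When the joint value is near $1$, either a simple pooling rule succeeds with probability about $1/2$, or the clipped coordinates have large total variance. In the second case the Berry--Esseen theorem applies.

\subsection{Related work}

\paragraph{Persuasion with separate sources.}
The model and the quadratic guarantee are due to~\cite{JWX}, which also surveys the surrounding literature. We know of no later improvement. That paper proves a second guarantee, for unknown $g$, and shows it to be essentially tight; we do not revisit it. Its upper bound $1-1/\ee$ rests on Feige's inequality, proved in sharp form in~\cite{Fu,NW}.

\paragraph{Probabilistic tools.}
Lemma~\ref{lem:basic}(c) is the classical fact that comonotone sums are largest in convex order~\cite{MS}. Comparing L\'evy processes through their generators is also standard; see~\cite{BR}. Our extremal example combines the rare large coordinate of~\cite{JWX} with a well-known Bernoulli model of the Dickman law~\cite{BT}. Its analysis uses an inequality of Christopher Dance~\cite{Dance}. We also use the inequalities of Bernstein, Berry--Esseen, and Harris, and the following fact~\cite[Theorem~1.1]{CSZ}.
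\begin{quote}
The driftless subordinator with L\'evy measure $\mathrm dz/z$ on $(0,1)$ has, at time $1$, density $\ee^{-\gamma}$ on $(0,1]$. Its law at time $1$ is the \emph{Dickman law}.
\end{quote}

\section{A uniform guarantee}\label{sec:uniform}

\begin{theorem}[Uniform quadratic guarantee]\label{thm:uniform}
For every prior, cutoff $t$, and decision function $g$, we have $\Vprod(t)\ge\Vjoint(t)^2/8$ and $\Vprod(g)\ge\Vjoint(g)^2/17$.
\end{theorem}

\subsection{Balanced caps and pooling}

Let $X_0,\ldots,X_n$ be independent with finite means. Given caps $h_i$, put $C_i:=\min\{X_i,h_i\}$ and $C:=\sum_{i=0}^nC_i$.

\begin{lemma}[Balanced caps]\label{lem:caps}
For every $\beta\in(0,1)$ there are real caps such that $\Pp(h_i+C_{-i}>0)\le\beta$ for all $i$, and $\Pp(h_i+C_{-i}\ge0)\ge\beta$ whenever $\Pp(X_i>h_i)>0$.
\end{lemma}

\begin{proof}
Minimize $\beta\sum_i\E(X_i-h_i)_++\E C_+$ over $h_i\in(-\infty,\esssup X_i]$, allowing $h_i=\infty$ for unbounded $X_i$. A minimum exists, since the objective is continuous and diverges when some $h_i\to-\infty$. Moving $h_i$ from $a$ to $b$ changes the objective by
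\[
  \int_a^b\Pp(X_i>x)\bigl(\Pp(x+C_{-i}>0)-\beta\bigr)\dd x .
\]
Lowering $h_i$ slightly gives $h_i<\infty$ and the first claim. Raising it slightly gives the second.
\end{proof}

\begin{lemma}[Core bound]\label{lem:core}
Let $q\in(0,1]$, and suppose that $\Pp(h_i+C_{-i}>0)\le2q/7$ for all $i$. Let $A$ be an event with $\Pp(A)\ge q$, and let $\Delta>0$ satisfy $\E[\1_AC_-]\le\Delta$ and $\E C_+\le\Delta$. With $u:=\E C_+/\Delta$,
\[
  \Pp(C\ge0)\ge\frac{q^2}5\,(1-\ee^{-u}).
\]
\end{lemma}

We prove this in Section~\ref{sec:core}, after deducing the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
\emph{Step 1: The decision function as a source.}
Fix a joint experiment with posterior mean $Y$. We can approximate $\E g(Y)$ arbitrarily well using finite nonnegative combinations of cutoff rules that lie below $g$. Dividing such a combination by its maximum only strengthens the claim. So assume that $g$ is the distribution function of a finitely supported $T$. Let $X_0:=-T$ be independent of everything else, and suppose that $v:=\E g(Y)=\Pp(X_0+Y\ge0)$ is positive.

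Put $q:=v$ if $T$ is constant, and $q:=16v/23$ otherwise. Since $(16/23)^2/8>1/17$, it suffices to prove $\Vprod(g)\ge q^2/8$.

Take the caps of Lemma~\ref{lem:caps} with $\beta:=2q/7$. Full revelation gives $\Vprod(g)\ge p:=\Pp(C\ge0)$. If $\Pp(X_0>h_0)\ge7q/16$, then $p\ge7q\beta/16=q^2/8$. Otherwise $A:=\{X_0+Y\ge0,\ X_0\le h_0\}$ has probability at least $q$; for constant $T$, note that $\Pp(X_0>h_0)$ must then be $0$. Define
\[
  \mu_i:=\E(X_i-h_i)_+\quad(i\ge1),\qquad \Delta:=\E C_++\sum_{i\ge1}\mu_i .
\]
The event $A$ is determined by $X_0$ and the signal, so $\E[\1_A(X_0+X)]\ge0$. Hence $\E[\1_AC]\ge-\sum_{i\ge1}\mu_i$, and $\E[\1_AC_-]\le\Delta$. If $\Delta=0$, then $p\ge q$. Otherwise Lemma~\ref{lem:core} gives $p\ge\frac{q^2}5(1-\ee^{-u})$.

\emph{Step 2: Pooling.}
For $i\ge1$ let $A_i:=A\cap\{h_i+C_{-i}\le0\}$ and $a_i(x):=\Pp(A_i\mid X_i=x)$. On $A_i$ we have $h_i-C_i\le C_-$. Therefore
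\[
  \E a_i(X_i)\ge5q/7,\qquad\E\bigl[a_i(X_i)(h_i-X_i)_+\bigr]\le\Delta .
\]
Source $i$ privately becomes \emph{active} with probability $\mu_i/\Delta$. It sends a pool signal whenever $X_i>h_i$. If $X_i\le h_i$ and it is active, it sends the same signal with probability $a_i(X_i)$. In all other cases it reveals $X_i$. Relative to $h_i$, the pool has surplus $\mu_i$ and deficit at most $\mu_i$, so its mean is at least $h_i$. In particular, the posterior mean of every source is always at least $C_i$.

Condition on the set of active sources. If it is empty, the receiver acts with probability at least $p$. If it contains $i$, she acts whenever source $i$ pools and $h_i+C_{-i}\ge0$. These two events are independent, so she acts with probability at least $(5q/7)(2q/7)>q^2/5$. The probability $\pi$ that no source is active is at most $\exp(-\sum_i\mu_i/\Delta)=\ee^{u-1}$. Thus
\[
  \Vprod(g)\ge\pi p+(1-\pi)\frac{q^2}5\ge\frac{q^2}5(1-\pi\ee^{-u})\ge\frac{q^2}5\Bigl(1-\frac1\ee\Bigr)>\frac{q^2}8 .\qedhere
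\]
\end{proof}

\subsection{Proof of the core bound}\label{sec:core}

\begin{proof}[Proof of Lemma~\ref{lem:core}]
Put $\alpha:=q/3$, $\beta:=2q/7$, $U:=\E C_+$, and $p:=\Pp(C\ge0)$. We may assume $p<\alpha$ and $U>0$. Let
\[
  \phi_i(w):=\E(w+C_{>i})_+,\qquad k_i(w):=\Pp(w+C_{>i}\ge0).
\]
Then $\phi_i$ is convex with right derivative $k_i$. Let $\tau$ be the first $i$ with $k_i(C_{\le i})\ge\alpha$. It exists whenever $C\ge0$, so
\begin{equation}\label{eq:stop}
  U=\E[\phi_\tau(C_{\le\tau});\tau<\infty],\qquad p=\E[k_\tau(C_{\le\tau});\tau<\infty].
\end{equation}
On $\{\tau=i\}$, the values $z=C_{<i}$ and $w=C_{\le i}$ satisfy
\[
  \Pp(z+C_{\ge i}\ge0)<\alpha,\qquad w\le z+h_i,\qquad k_i(w)\ge\alpha .
\]
Fix real numbers $z,w$ with these properties, and consider the decreasing event
\[
  B:=\{z+C_{\ge i}<0\}\cap\{h_i+C_{-i}\le0\}.
\]
Harris's inequality gives $d:=\Pp(B)\ge d_0:=(1-\alpha)(1-\beta)$ and $\E[\1_B\phi_i(C_{\le i})]\le dU$. On $B$, both $z-C_{<i}$ and $h_i-C_i$ are at most $C_-$. By convexity,
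\[
  \phi_i(w)\le\phi_i(C_{\le i})+2k_i(w)\,C_-\qquad\text{on }B.
\]
Integrate over $A\cap B$, which has probability at least $q-1+d\ge q-1+d_0=q(8+2q)/21$. This gives
\[
  \phi_i(w)\le\frac{dU+2k_i(w)\Delta}{q-1+d}\le\frac{d_0U+2k_i(w)\Delta}{q-1+d_0}\le k_i(w)\,\frac{d_0U/\alpha+2\Delta}{q-1+d_0}.
\]
Substituting into~\eqref{eq:stop} and using $21d_0=(3-q)(7-2q)\le21-11q$, we obtain
\[
  \frac p{q^2}\ge\frac{u(8+2q)}{63u+(42-33u)q}\ge\min\Bigl\{\frac8{63},\frac{5u}{15u+21}\Bigr\},
\]
because the middle expression is monotone in $q\in[0,1]$. Finally, $40/63>1-1/\ee$, and $\frac{25u}{15u+21}\ge\frac{2u}{2+u}\ge1-\ee^{-u}$ for $u\in[0,1]$.
\end{proof}

\section{Small joint values}\label{sec:small}

\begin{theorem}[Sharp guarantee near zero]\label{thm:small}
For every $\varepsilon>0$ there is $v_0>0$ such that, for every prior and decision function with $\Vjoint(g)\le v_0$,
\[
  \Vprod(g)\ge(\ee^\gamma/2-\varepsilon)\,\Vjoint(g)^2 .
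\]
\end{theorem}

Together with Theorem~\ref{thm:uniform} for joint values above $v_0$, this gives $\liminf_{q\to0}\rho(q)/q^2\ge\ee^\gamma/2$.

For $s\in(0,1]^n$, write $\pi(s):=\prod_is_i$. Let $\Pp_s$ be the product law under which each $X_i$ is conditioned on its top-$s_i$ pool, with expectation $\E_s$ and variance $\Var_s$. In this section, all asymptotic estimates are for $q\to0$ and are uniform in everything else.

\subsection{Structure and comparison}

The first lemma describes the instances whose product value is only quadratic.

\begin{lemma}[Structure lemma]\label{lem:structure}
Suppose that $\Pp(X\ge-2)\ge q/2$, $\E X_+=q$, and $\Vprod(0)\le400q^2$. For small $q$ there are $s\in(0,1]^n$ and reals $c_i$ with the following properties, where $C_i:=\min\{X_i,c_i+q^{-0.1}\}$ and $C:=\sum_iC_i$.
\begin{enumerate}[label=(\alph*)]
\item $\pi(s)\ge q^{1+o(1)}$, and $X_i\ge c_i$ almost surely under $\Pp_s$.
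\item $\Var_s(C)=o(1)$.
\item $\Pp(X\ne C)\le q^{1.05}$.
\item $\sum_i\E(X_i-c_i-q^{-0.4})_+\ge(1-o(1))q$.
\end{enumerate}
\end{lemma}

The second lemma turns information about product events into a bound that applies to all joint experiments.

\begin{lemma}[Dickman comparison]\label{lem:comparison}
Let $C_1,\ldots,C_n$ be independent with finite means and sum $C$. Let $s\in(0,1]^n$, $t\in\R$, and $K,L>0$. For $s'\in\prod_i[s_i,1]$ put $D(s'):=t-\sum_im_{C_i}(s_i')$, and suppose that
\begin{equation}\label{eq:hyp}
  D(s')+a\ln\frac1{\pi(s')}\ge a\ln\frac{\ee}{Ka}\qquad\text{for all such $s'$ and all }a\in(0,L].
\end{equation}
Let $C_i^*$ be independent, each distributed as $C_i$ conditioned on its top-$s_i$ pool, and let $W:=\sum_i(C_i^*-\E C_i^*)$. Then for every $\theta\in\R$,
\[
  \E(C-t+\theta)_+\le\frac{K\ee^{-\gamma}}2\bigl(\theta^2+\Var W\bigr)+\E(W+\theta-L)_+ .
\]
\end{lemma}

For a given $s'$, the inequality $\pi(s')\le KD(s')$ implies~\eqref{eq:hyp}, since $D-a\ln(KD)$ is minimized at $D=a$. We prove the two lemmas in Sections~\ref{sec:comparison} and~\ref{sec:structure}.

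\begin{proof}[Proof of Theorem~\ref{thm:small}]
Write $v:=\Vjoint(g)>0$, $V:=\Vprod(g)$, and $q:=v/2$. We may assume $V\le v^2$. Theorem~\ref{thm:uniform} gives $V\ge v^2/17$. Applied to $\min\{g,\delta\}/\delta$, it also gives
\begin{equation}\label{eq:low}
  \Vjoint(\min\{g,\delta\})\le\sqrt{17\delta V}\qquad(0<\delta\le1).
\end{equation}

\emph{Step 1: Normalization.}
By~\eqref{eq:low} with $\delta=1/100$, some joint experiment has $\Pp(g(Y)>1/100)>q$. So some cutoff $t_0$ has $g(t_0)>1/100$ and $\Vjoint(t_0)\ge q$. Translate so that $t_0=0$. Then $\Vprod(0)\le100V\le400q^2$.

We have $\E X_+>0$, since otherwise $m_X(q)\ge0$ would force $\Pp(X\ge0)\ge q$. Rescale so that $\E X_+=q$. The top-$q$ pool of $X$ has nonnegative mean, so the integral of $X_-$ over it is at most $q$. Hence $\Pp(X\ge-2)\ge q/2$, and Lemma~\ref{lem:structure} applies. Put
\[
  \mu_i:=\E(X_i-c_i-q^{-0.4})_+,\qquad\mu:=\min\Bigl\{q,\sum_i\mu_i\Bigr\}=(1-o(1))q .
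\]

\emph{Step 2: A concave bound on $g$.}
For $s'\in\prod_i[s_i,1]$ write $m(s'):=\sum_im_{C_i}(s_i')$, and let $\mathcal S:=\{s':m(s')\ge-q^{-0.3}\}$. We claim that for $s'\in\mathcal S$ and $y\le q^{-0.3}$, with $D:=y-m(s')$,
\begin{equation}\label{eq:bonus}
  \Vprod(y)\ge\pi(s')\,\frac{\mu}{\mu+D_+}.
\end{equation}
Split $X_i$ into $C_i$ and $R_i:=(X_i-c_i-q^{-0.1})_+$ by Lemma~\ref{lem:basic}(c), and let each $C_i$ pool its top-$s_i'$ mass. This proves~\eqref{eq:bonus} when $D\le0$. Otherwise $0<D\le2q^{-0.3}$, so $\E(R_i-D)_+\ge\mu_i$. The variable that equals $D$ with probability $\min\{1,\mu_i/D\}$, and $0$ otherwise, is therefore $\preceq R_i$. At least one of these independent variables is nonzero with probability at least $1-\ee^{-\mu/D}\ge\mu/(\mu+D)$. This proves the claim.

Define the concave function
\[
  G(y):=\min\Bigl\{1,\ \inf_{s'\in\mathcal S}\frac{V\,(y-m(s'))}{\mu\,\pi(s')}\Bigr\},\qquad\inf\emptyset:=\infty .
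\]
We have $g(y)\Vprod(y)\le V$ and $V/\pi(s')\le\sqrt q$. So~\eqref{eq:bonus} gives $g(y)\le\sqrt q+G(y)_+$ for $y\le q^{-0.3}$. Also $g(-2)\le2V/q\le\sqrt q$. With the interval $I:=\{y\in[-2,q^{-0.3}]:G(y)>0\}$, it follows that
\[
  g\le\min\{g,\sqrt q\}+G\,\1_I+\1_{(q^{-0.3},\infty)} .
\]
Let $Y$ be the posterior mean of any joint experiment. By~\eqref{eq:low} and $\E Y_+\le q$, the first and last terms contribute $o(q)$ to $\E g(Y)$. Put $\alpha:=\Pp(Y\in I)$. If $\alpha=0$, then $\E g(Y)=o(q)$. Otherwise put $t:=\E[Y\mid Y\in I]\in I$. Jensen's inequality gives
\begin{equation}\label{eq:jensen}
  \E g(Y)\le\alpha\,G(t)+o(q).
\end{equation}

\emph{Step 3: Applying the comparison.}
Set $K:=V/(\mu G(t))\ge4q/17$ and $L:=q^{-0.2}$. For $s'\in\mathcal S$ we have $\pi(s')\le KD(s')$, so~\eqref{eq:hyp} holds. For $s'\notin\mathcal S$ it holds because $D(s')\ge q^{-0.3}-2$, while its right side is at most $1+L\ln(17/(4q))$.

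Write $\kappa:=K\ee^{-\gamma}$ and $\sigma^2:=\Var W=\Var_s(C)=o(1)$. Choose $\theta>0$ with
\[
  \theta^2=2q/\kappa+\sigma^2=O(1).
\]
The summands of $W$ are bounded by $q^{-0.1}$ in absolute value, so Bernstein's inequality gives $\E(W+\theta-L)_+=o(q)$. Integrating tail probabilities and using Lemma~\ref{lem:structure}(c), we have for every $y$
\[
  \E(X-y)_+\le q+y_-\,q^{1.05}+\E(C-y)_+ .
\]
Take $y=t-\theta\ge-2-\theta$. Since $\E[X\mid Y\in I]=t$, Lemma~\ref{lem:comparison} yields
\[
  \alpha\theta\le\E(X-t+\theta)_+\le(1+o(1))q+\frac\kappa2(\theta^2+\sigma^2)\le(1+o(1))\,\kappa\theta^2 .
\]
Thus $\alpha^2\le(1+o(1))(2q\kappa+\kappa^2\sigma^2)$. Now $\kappa G(t)=\ee^{-\gamma}V/\mu$, $G(t)\le1$, and $V=O(\mu^2)$. Therefore
\[
  (\alpha G(t))^2\le(1+o(1))\Bigl(2\ee^{-\gamma}V+\frac{V^2\sigma^2}{\mu^2}\Bigr)=(2\ee^{-\gamma}+o(1))V .
\]
Taking the supremum over $Y$ in~\eqref{eq:jensen} gives $v\le\sqrt{(2\ee^{-\gamma}+o(1))V}+o(v)$.
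\end{proof}

\subsection{Proof of the Dickman comparison}\label{sec:comparison}

\begin{proof}[Proof of Lemma~\ref{lem:comparison}]
\emph{Step 1: Domination by a Poisson sum.}
Put $\ell_i:=\ln(1/s_i)$ and $M_i(\ell):=m_{C_i}(\ee^{-\ell})$ for $\ell\in[0,\ell_i]$. Let $\bar M_i$ be the least concave majorant of $M_i$. It is continuous and nondecreasing, and it agrees with $M_i$ at both endpoints. Let $Z_i$ be the sum of $\bar M_i'(\xi)$ over the points $\xi$ of a unit-rate Poisson process on $(0,\ell_i)$. These processes are independent of each other and of the $C_j^*$.

We claim that $C_i\preceq C_i^*-Z_i$. For $\ell\le\ell_i$, the event that $(0,\ell)$ contains no point has probability $\ee^{-\ell}$. On that event, $C_i^*-Z_i$ has conditional mean
\[
  M_i(\ell_i)-\int_\ell^{\ell_i}\bar M_i'=\bar M_i(\ell)\ge m_{C_i}(\ee^{-\ell}).
\]
For $r<s_i$, consider instead the event that there are no points and $C_i^*$ lies in its top-$(r/s_i)$ pool. It has probability $r$ and conditional mean $m_{C_i}(r)$. Hence $m_{C_i^*-Z_i}\ge m_{C_i}$ everywhere, as claimed. Summing over $i$,
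\begin{equation}\label{eq:dom}
  C-t\preceq W-S,\qquad S:=D(s)+\sum_iZ_i .
\end{equation}

Letting $a\downarrow0$ in~\eqref{eq:hyp} shows that $D(s)\ge0$. So $S$ is the value at time $1$ of a subordinator $(S_\tau)$ with drift $D(s)$ and a finite L\'evy measure $\nu$. Put $\Gamma(a):=D(s)+\int\min\{z,a\}\,\nu(\mathrm dz)$. By concavity,
\[
  \int_0^{\ell_i}\min\{\bar M_i',a\}=\min_{\ell}\bigl(a\ell+M_i(\ell_i)-\bar M_i(\ell)\bigr)=\min_{\ell}\bigl(a\ell+M_i(\ell_i)-M_i(\ell)\bigr).
\]
Summing over $i$ shows that $\Gamma(a)$ is the minimum over $s'$ of the left side of~\eqref{eq:hyp}. Thus $\Gamma(a)\ge a\ln(\ee/(Ka))$ for $a\le L$.

\emph{Step 2: Interpolation.}
Fix $y\in(0,L]$. Let $(S^0_\tau)$ be an independent driftless subordinator with L\'evy measure $\mathrm dz/z$ on $(0,y)$. The analogue of $\Gamma$ for it is $\Gamma_0(a)=a\ln(\ee y/a)$ for $a\le y$. Let $f$ be a smooth convex function on $[0,\infty)$ that vanishes on $[y,\infty)$, and put
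\[
  k_\tau(z):=\E f(z+S_\tau+S^0_{1-\tau}),\qquad F(\tau):=k_\tau(0).
\]
Then $k_\tau$ is also smooth and convex and vanishes on $[y,\infty)$, so $k_\tau(z)=\int_0^y(a-z)_+k_\tau''(a)\dd a$. The generator of $(S_\tau)$, applied to $k_\tau$ at $0$, is therefore
\[
  D(s)k_\tau'(0)+\int\bigl(k_\tau(z)-k_\tau(0)\bigr)\nu(\mathrm dz)=-\int_0^y\Gamma(a)k_\tau''(a)\dd a,
\]
and likewise for $(S^0_\tau)$. Hence
\[
  F'(\tau)=\int_0^y(\Gamma_0-\Gamma)(a)\,k_\tau''(a)\dd a\le\ln(Ky)\int_0^ya\,k_\tau''(a)\dd a=\ln(Ky)\,F(\tau),
\]
and $F(1)\le Ky\,F(0)$. Let $f$ tend uniformly to $z\mapsto(y-z)_+$. Since $S^0_1/y$ has the Dickman law,
\[
  \E(y-S)_+\le Ky\,\E(y-S^0_1)_+=\frac{K\ee^{-\gamma}}2y^2 .
\]
The left side vanishes for $y\le0$ and is $1$-Lipschitz in $y$. So it is at most $K\ee^{-\gamma}y^2/2+(y-L)_+$ for every real $y$. Apply this with $y=W+\theta$ and use~\eqref{eq:dom}.
\end{proof}

\subsection{Proof of the structure lemma}\label{sec:structure}

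\begin{proof}[Proof of Lemma~\ref{lem:structure}]
Write $\Lambda:=\ln(1/q)$.

\emph{Step 1: A steep window.}
Let $k:=\lceil\Lambda^{2/3}\rceil$ and $\eta:=2/k$. We have $\Lambda^{-4k}=q^{o(1)}$, while $\Pp(X\ge x)$ falls from at least $q/2$ at $x=-2$ to at most $400q^2$ at $x=0$. So there is a first $x\in\{-2,-2+\eta,\ldots,-\eta\}$ with
\[
  \Pp(X\ge x+\eta)\le\Lambda^{-4}\,\Pp(X\ge x),
\]
and this $x$ satisfies $\Pp(X\ge x)\ge q^{1+o(1)}$.

\emph{Step 2: Discarding low values.}
Choose $s\in(0,1]^n$ to maximize $\pi(s)^{1-1/\Lambda}\,\Pp_s(X\ge x)$. This function is continuous and tends to $0$ as $\min_is_i\to0$, so the maximum is attained. Write $\pi:=\pi(s)$ and $r:=\Pp_s(X\ge x)$. Comparison with $s=(1,\ldots,1)$ gives $\pi^{1-1/\Lambda}r\ge\Pp(X\ge x)$. Hence $\pi\ge q^2$, so $\pi^{1/\Lambda}\ge\ee^{-2}$, and
\[
  \pi r\ge\ee^{-2}\,\Pp(X\ge x)\ge q^{1+o(1)} .
\]
In particular, both $\pi$ and $r$ are at least $q^{1+o(1)}$. Let $\Vprod^s$ be the product value under $\Pp_s$. Using Lemma~\ref{lem:basic}(b), we get
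\begin{equation}\label{eq:steep}
  \Pp_s(X\ge x+\eta)\le\ee^2\Lambda^{-4}r,\qquad\Vprod^s(0)\le400q^2/\pi\le q^{0.99}r .
\end{equation}

Let $c_i$ be the essential infimum of $X_i$ under $\Pp_s$. Let $k_i(y):=\Pp_s(y+X_{-i}\ge x)$, which is nondecreasing and right-continuous, with $k_i(-\infty)=0$. As a function of $s_i$, the objective is proportional to
\[
  s_i^{-1/\Lambda}\int_{1-s_i}^1k_i\bigl(F_{X_i}^{-1}(u)\bigr)\dd u .
\]
At the maximum, the integral equals $s_ir$ and the left derivative is nonnegative. This gives
\begin{equation}\label{eq:base}
  \Pp_s(c_i+X_{-i}\ge x)\ge r/\Lambda .
\end{equation}
In particular $c_i$ is finite, and (a) follows.

\emph{Step 3: Upward jumps are rare.}
Put $J_i:=X_i-c_i$, which is nonnegative under $\Pp_s$. For $y>0$ let $N$ count the $i$ with $J_i>y$, and put $\nu(y):=\E_sN$. Since $\E_s\ee^N\le\ee^{2\nu(y)}$, Jensen's inequality gives
\[
  \E_s[N\1_B]\le b\bigl(2\nu(y)+\ln(1/b)\bigr)\qquad\text{whenever }\Pp_s(B)\le b\le1,
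\]
after enlarging $B$ to have probability $b$. Suppose that $\Pp_s(X\ge x+y)\le\zeta r$, where $q\le\zeta\le1/(4\Lambda)$. By~\eqref{eq:base} and independence,
\[
  \nu(y)\,r/\Lambda\le\E_s[N;X\ge x+y]\le\zeta r\,(2\nu(y)+3\Lambda),
\]
so $\nu(y)\le6\zeta\Lambda^2$. Since $x+2\ge0$, the two bounds in~\eqref{eq:steep} now give
\begin{equation}\label{eq:jumps}
  \nu(\eta)=O(\Lambda^{-2}),\qquad\nu(2)\le q^{0.98}.
\end{equation}

Next suppose, for contradiction, that $\nu(q^{-0.1})>q^{1.05}$. Working under $\Pp_s$, choose private events $T_i\subseteq\{J_i>q^{-0.1}\}$ whose probabilities $b_i$ sum to $q^{1.05}$. Give source $i$ an independent coin that lands heads with probability $b_iq^{-0.1}/4$. The source pools if $T_i$ occurs or its coin lands heads, and reveals otherwise. The mean of $J_i$ on this pool is at least $q^{-0.1}/(1+q^{-0.1}/4)\ge2$.

The posterior mean of $X$ is therefore nonnegative whenever coin $i$ is the only one to land heads, no $T_j$ with $j\ne i$ occurs, and $c_i+X_{-i}\ge x$. Exactly one coin lands heads with probability at least $q^{0.95}/8$. So~\eqref{eq:base} gives
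\[
  \Vprod^s(0)\ge\frac{q^{0.95}}8\Bigl(\frac r\Lambda-q^{1.05}\Bigr)>q^{0.99}r,
\]
contrary to~\eqref{eq:steep}. Thus $\nu(q^{-0.1})\le q^{1.05}$. Each $X_i$ is stochastically larger under $\Pp_s$ than under $\Pp$, so (c) follows.

\emph{Step 4: The variance is small.}
Let $J_i':=\min\{J_i,\eta\}$. For a set $B$ of sources, write $J_B:=\sum_{i\in B}J_i$, define $J_B'$ likewise, and put $e_B:=\E_sJ_B'$. By the Berry--Esseen theorem, there is an absolute constant $A$ such that $\Var_s(J_B')\ge A\eta^2$ implies
\[
  \Pp_s(J_B\ge e_B+\eta)\ge0.4,\qquad\Pp_s(J_B>e_B)\le0.6+\nu(\eta)\le2/3 .
\]
Since $X-J_B$ is independent of $J_B$, such a set satisfies
\[
  \Pp_s(X\ge x+\eta)\ge0.4\,\Pp_s(X-J_B+e_B\ge x)\ge0.4\,\Pp_s(X\ge x,\ J_B\le e_B).
\]
By~\eqref{eq:steep}, the last probability is $O(\Lambda^{-4})r$. If there were $j:=\lceil5\Lambda\rceil$ disjoint such sets, a union bound would give
\[
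  r\le(2/3)^j+O(j\Lambda^{-4})\,r\le q^2+o(r),
\]
which is false. Each $J_i'$ has variance at most $\eta^2$, so grouping the sources greedily shows that
\[
  \sum_i\Var_s(J_i')\le j(A+1)\eta^2=O(\Lambda^{-1/3}).
\]
With~\eqref{eq:jumps}, we conclude that for every $H\in[2,q^{-0.4}]$,
\begin{equation}\label{eq:var}
  \Var_s\Bigl(\sum_i\min\{J_i,H\}\Bigr)\le2\sum_i\Var_s(J_i')+2\bigl(4\nu(\eta)+H^2\nu(2)\bigr)=o(1).
\end{equation}
Taking $H=q^{-0.1}$ proves (b).

\emph{Step 5: The surplus comes from large jumps.}
Let $C':=\sum_i\min\{X_i,c_i+q^{-0.4}\}\le X$. We have $\E_sX<0$, since otherwise the top-$s_i$ pools would give $\Vprod(0)\ge\pi>400q^2$. Stochastic domination and~\eqref{eq:var} then give
\[
  \E(C'_+)^2\le\E_s(C'_+)^2\le\Var_s(C')=o(1).
\]
Since $\Pp(C'\ge0)\le400q^2$, the Cauchy--Schwarz inequality yields $\E C'_+=o(q)$. Now (d) follows from
\[
  q=\E X_+\le\E C'_++\sum_i\E(X_i-c_i-q^{-0.4})_+ .\qedhere
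\]
\end{proof}

\section{Joint values near one}\label{sec:large}

\begin{theorem}[Sharp guarantee near one]\label{thm:large}
There is an absolute constant $c$ such that, for every prior and $\varepsilon\in(0,1/2]$,
\[
  \Vjoint(t)\ge1-\varepsilon\quad\Longrightarrow\quad\Vprod(t)\ge\tfrac12-c\,\varepsilon\sqrt{\ln(1/\varepsilon)} .
\]
\end{theorem}

\begin{proof}
We may assume that $\varepsilon$ is small.

\emph{Step 1: Removing the rarest low values.}
For $J>0$ define $f_i(J)$ by $\E(X_i-f_i(J))_+=J$. As $J$ increases from $0$ to $\infty$, it decreases continuously and strictly from $\esssup X_i$ to $-\infty$. If $\sum_i\Pp(X_i<\esssup X_i)\le4\varepsilon$, then full revelation succeeds with probability at least $1-4\varepsilon$. Otherwise there is $J>0$ such that, with $f_i=f_i(J)$,
\[
  \sum_i\Pp(X_i<f_i)\le4\varepsilon\le\sum_i\Pp(X_i\le f_i).
\]
The law of $X_i$ given $X_i\ge f_i$ stochastically dominates that of $\max\{X_i,f_i\}$. By Lemma~\ref{lem:basic}(a) and (b), replacing each $X_i$ by this maximum multiplies $\Vprod(t)$ by at most $1/(1-4\varepsilon)$. It does not decrease $\Vjoint(t)$.

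After centering, it therefore suffices to treat the coordinates $Z_i:=(X_i-f_i)_+-J$ with a translated cutoff. They satisfy
\[
  \E Z_i=0,\qquad Z_i\ge-J,\qquad\sum_i\Pp(Z_i=-J)\ge4\varepsilon .
\]
We may assume that their product value is below $1/2$. The cutoff is then positive, and we rescale it to $1$.

\emph{Step 2: Large negative values.}
Let $F_i\subseteq\{Z_i<0\}$ be private events with $\sum_i\Pp(F_i)\le1/2$. Pooling the complement of $F_i$ gives a posterior mean of at least $\E[-Z_i\1_{F_i}]$. All sources pool with probability at least $1/2$, so $\sum_i\E[-Z_i\1_{F_i}]<1$.

Taking $F_i\subseteq\{Z_i=-J\}$ of total probability $4\varepsilon$ gives $J<1/(4\varepsilon)$. Taking $F_i\subseteq\{Z_i<-2\}$ shows first that $\sum_i\Pp(Z_i<-2)<1/2$, and then that $\sum_i\E[-Z_i;Z_i<-2]<1$. Hence
\begin{equation}\label{eq:neg}
  \sum_i\E\bigl[(Z_i+10)_-^2\bigr]\le J<\frac1{4\varepsilon}.
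\end{equation}

\emph{Step 3: Large positive values.}
We have $m_{Z_i}(1/2)<1$, since otherwise source $i$ could succeed with probability $1/2$ while the others stay silent. The concave function $s\,m_{Z_i}(s)$ vanishes at $0$ and $1$ and has maximum $\E(Z_i)_+$. So $\E(Z_i)_+\le m_{Z_i}(1/2)<1$.

Put $b_i:=\E[Z_i;Z_i>10]/10<1/10$. Then $b_i\ge\Pp(Z_i>10)$, and concavity between $\Pp(Z_i>10)$ and $1$ gives $m_{Z_i}(b_i)\ge10(1-b_i)\ge9$ whenever $b_i>0$.

Suppose that $\sum_ib_i\ge3/4$, and decrease the $b_i$ until equality holds. Let $Y_i$ equal $9$ with probability $b_i$, and $-9b_i/(1-b_i)\ge-10b_i$ otherwise. Then $Y_i\preceq Z_i$. If some $Y_i$ equals $9$, then $\sum_iY_i\ge9-7.5>1$. This happens with probability at least $1-\ee^{-3/4}>1/2$, a contradiction. Thus
\begin{equation}\label{eq:pos}
  \sum_i\E(Z_i-10)_+\le7.5 .
\end{equation}

\emph{Step 4: The remaining variance is large.}
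Write $Z_i=M_i+(Z_i-10)_+-(Z_i+10)_-$, where $M_i$ is $Z_i$ clipped to $[-10,10]$. Put $\sigma^2:=\sum_i\Var M_i$ and $Z:=\sum_iZ_i$. The complement $B$ of the top-$(1-\varepsilon)$ pool of $Z$ has $\Pp(B)=\varepsilon$ and $\E[-Z\1_B]\ge1-\varepsilon$.

Center the three parts of $Z$ and bound their contributions to $\E[-Z\1_B]$ separately. For the first, integrate Bernstein's inequality. For the second, use~\eqref{eq:pos}. For the third, use Cauchy--Schwarz and~\eqref{eq:neg}. This gives
\[
  1-\varepsilon\le O\Bigl(\varepsilon\sigma\sqrt{\ln(1/\varepsilon)}+\varepsilon\ln(1/\varepsilon)\Bigr)+7.5\,\varepsilon+\tfrac12 .
\]
Therefore $1/\sigma=O\bigl(\varepsilon\sqrt{\ln(1/\varepsilon)}\bigr)$.

Both $M_i$ and $Z_i-M_i$ are nondecreasing functions of $Z_i$. Split source $i$ accordingly, reveal the first part, and reveal nothing about the second. The posterior mean is $\sum_i(M_i-\E M_i)$. By the Berry--Esseen theorem, it is at least $1$ with probability $1/2-O(1/\sigma)$.
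\end{proof}

\section{Tightness}

\subsection{Tightness near zero}

We need the following consequence of Dance's inequality. If $S$ is a sum of independent $[0,1]$-valued variables and $\lambda=\E S$, then $\Pp(S\le1)\le\max\{1+\lambda,\ee\}\,\ee^{-\lambda}$ by~\cite[Theorem~1]{Dance}. Since $\ee\lambda\le\ee^\lambda$ and $\lambda(1+\lambda)\le\ee^\lambda$, it follows that
\begin{equation}\label{eq:dance}
  \E S\cdot\Pp(S\le1)\le1 .
\end{equation}

\begin{theorem}[Dickman instances]\label{thm:dickman}
For $0<q\le\ee^{-\gamma}$, we have $\rho(q)\le\ee^\gamma q^2/2$.
\end{theorem}

\begin{proof}
\emph{Construction.}
For $j=1,\ldots,n$, let $Z_j$ independently equal $j/n$ with probability $1/j$, and $0$ otherwise. Their sum $Z$ has mean $1$. Its Laplace transform tends to $\exp\bigl(-\int_0^1(1-\ee^{-\lambda z})\dd z/z\bigr)$ as $n\to\infty$, so $Z$ converges to the Dickman law. Hence
\[
  \mu_n:=\int_0^qF_Z^{-1}(u)\dd u\;\longrightarrow\;\int_0^q\ee^\gamma u\dd u=\frac{\ee^\gamma q^2}2 .
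\]
Fix $\delta\in(0,1)$. The coordinates are $X_j:=-Z_j$, together with an independent $X_0$ that equals $(\mu_n+\delta)/\delta$ with probability $\delta$, and $0$ otherwise. The cutoff is $0$.

\emph{Joint value.}
Pool $\{X_0>0\}$ with the bottom-$q$ mass of $Z$. The integral of $X_0-Z$ over this pool is at least $(\mu_n+\delta)-\mu_n-\delta\,\E Z=0$. So $\Vjoint(0)\ge q$.

\emph{Product experiments.}
Let $Y_j\ge0$ be the posterior mean of $Z_j$ for $j\ge1$. We claim that
\begin{equation}\label{eq:linear}
  \Pp(Y_1+\cdots+Y_n\le y)\le y\qquad\text{for all }y\ge0 .
\end{equation}
We may assume that $y>0$ and that each $s_j:=\Pp(Y_j\le y)$ is positive. Let
\[
  d_j:=\E[Y_j\mid Y_j\le y]=\E[Z_j\mid Y_j\le y],\qquad D:=\sum_jd_j\ge1/n .
\]
Conditioning on all the events $\{Y_j\le y\}$ and applying~\eqref{eq:dance} bounds the left side of~\eqref{eq:linear} by $\pi(s)\,y/D$. It remains to prove $\pi(s)\le D$.

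For every $\lambda>0$ we have
\[
  s_j\ee^{-\lambda nd_j}\le\max\{1-1/j,\ \ee^{-\lambda}\}.
\]
This is clear if $j=1$ or $s_j\le1-1/j$. Otherwise $nd_j\ge j-(j-1)/s_j$. The expression $\ln s_j-\lambda\bigl(j-(j-1)/s_j\bigr)$ is convex in $1/s_j$, so it is largest at $s_j=1-1/j$ or at $s_j=1$, which gives the bound.

Let $k\ge1$ be the number of indices $j$ with $1-1/j\le\ee^{-\lambda}$. Multiplying over $j$,
\[
  \pi(s)\,\ee^{-\lambda nD}\le\ee^{-\lambda k}\prod_{j=k+1}^n\Bigl(1-\frac1j\Bigr)=\frac kn\,\ee^{-\lambda k}\le\frac1{\ee\lambda n}.
\]
The choice $\lambda=1/(nD)$ yields $\pi(s)\le D$ and proves~\eqref{eq:linear}.

The posterior mean $Y_0$ of $X_0$ is nonnegative and independent of the others. By~\eqref{eq:linear},
\[
  \Pp(Y_0\ge Y_1+\cdots+Y_n)\le\E Y_0=\mu_n+\delta .
\]
Let $\delta\to0$ and $n\to\infty$.
\end{proof}

\subsection{Tightness near one}

Let $\varphi$ and $\Phi$ be the standard normal density and distribution function.

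\begin{theorem}[Gaussian instances]\label{thm:gauss}
For $q\in(0,1)$, we have $\rho(q)\le1-\Phi\bigl(\varphi(\Phi^{-1}(q))/q\bigr)$. In particular, as $\varepsilon\to0$,
\[
  \rho(1-\varepsilon)\le\frac12-(1+o(1))\,\varepsilon\sqrt{\frac{\ln(1/\varepsilon)}{\pi}} .
\]
\end{theorem}

\begin{proof}
Let $X_1,\ldots,X_n$ be uniform on $\{\pm n^{-1/2}\}$, and take the cutoff $t_n:=m_X(q)$. Then $\Vjoint(t_n)\ge q$. By the central limit theorem and uniform integrability, $t_n\to t:=\varphi(\Phi^{-1}(q))/q>0$.

In any product experiment, the posterior means are independent, centered, and bounded by $n^{-1/2}$. Their sum has standard deviation $\sigma\le1$. If $\sigma\le n^{-1/4}$, Chebyshev's inequality bounds the probability of action by $n^{-1/2}/t_n^2$. Otherwise the Berry--Esseen theorem bounds it by
\[
  1-\Phi(t_n/\sigma)+O(n^{-1/4})\le1-\Phi(t_n)+O(n^{-1/4}).
\]
Let $n\to\infty$. For $q=1-\varepsilon$ we have $t\sim\varepsilon\sqrt{2\ln(1/\varepsilon)}$, which gives the second claim.
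\end{proof}

\section{Concluding remarks}

We have determined the worst case of persuasion by parts at both ends of the range. Near zero it is governed by the Dickman law, and near one by the normal law.

\paragraph{The middle of the range.}
We do not know $\rho(q)$ for any fixed $q\in(0,1)$. The best constant $c$ in $\Vprod(t)\ge c\,\Vjoint(t)^2$ satisfies $1/8\le c<1/2$, and by our two limits it is not approached as $q\to0$ or $q\to1$. Finding it requires understanding instances that mix the two kinds of behavior.

\paragraph{General decision functions.}
Cutoffs and general decision functions have the same optimal constant as the joint value tends to zero. Do they also have the same optimal constant over the whole range?

\end{document}
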